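# SYMMETRIZED PQMC WITHOUT A SIGN PROBLEM: GROUND STATES OF C₆₀ AND OTHER CLOSED-SHELL MOLECULES AT WEAK COUPLING

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a symmetrized projector quantum Monte Carlo (PQMC) method for the Hubbard model with proven error bounds. The hopping matrix may be any real symmetric matrix with a closed shell. It need not be bipartite or short ranged. Let $\Delta$ be its HOMO–LUMO gap and $W$ its bandwidth, and let $|U|\le c\Delta/[5+\ln(W/\Delta)]$, where $c$ is an explicit constant. We prove that the method has no Trotter error, that every weight is positive, and that the Markov chain relaxes within four sweeps, for any size and projection time. When all $N$ sites are equivalent, the symmetrized estimators have variance $O(1/N)$. The ground state is a nondegenerate, totally symmetric singlet with gap at least $\Delta/2$, and its correlation functions can be computed in polynomial time. The dependence of the range on $\Delta$ is optimal up to the logarithm, but $c$ is small. For C₆₀, a separate argument fixes the quantum numbers of the ground state for $|U|$ up to $3/8$ of the transfer integral.

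## 1 Introduction

The Hubbard model on a fullerene cage is a standard setting for studying electron correlation in a frustrated molecule. The pentagons that close the cage also destroy its bipartite structure. Lieb's theorem [1] therefore does not determine the ground state for repulsive $U$, and particle–hole symmetry does not protect the Monte Carlo weights against changes of sign.

What is known about C₆₀ comes mainly from Monte Carlo [2,3,4] and density matrix renormalization group [5] calculations. Srinivasan, Ramasesha and Krishnamurthy [3] introduced the symmetrized PQMC method, which averages each estimator over the point group. They found a ground state that evolves smoothly with $U$. The gain from symmetrization was supported by tests on small systems, and convergence was checked by varying the simulation parameters. Positivity of the weights and the rate of convergence were not established.

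Two kinds of rigorous algorithm have appeared since.

- Models with Kramers or conjugate-pair structure can be simulated in polynomial time at any coupling [6,7]. These include the attractive Hubbard model and the half-filled bipartite repulsive model, but not the repulsive model on a fullerene.
- General weakly interacting fermions can be simulated at fixed temperature. Chen et al. [8] assume an absolutely summable propagator, and their threshold in general vanishes with the temperature. Han, Zhao and Liu [9] assume a finite-range lattice Hamiltonian, and their threshold is exponentially small in the inverse temperature.

The theorems on stability of a free-fermion gap [10,11] also assume spatial decay.

Here we give a symmetrized PQMC method that is provably positive and efficient at zero temperature. Its only hypothesis on the real hopping matrix concerns the eigenvalues. To our knowledge, both the algorithm and the resulting gap theorem are new in this generality. The main step is to couple the Ising fields to time differences of the fermion operators. In that basis the propagator is bounded in operator norm for every configuration, and this one bound controls the sign, the mixing time, the variance and the gap.

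All results are analytic, and no simulations are reported. The proven range lies far below the couplings $1\le U\le6$, in units of the transfer integral, used for C₆₀ in [3]. We do not certify those calculations.

Section 2 recalls the projector expansion. Section 3 constructs and analyses the new method. Section 4 applies it to ground states and treats C₆₀, and Section 5 summarizes.

## 2 The PQMC Method in Continuous Time

We consider $2M$ electrons on $N>M$ sites, with

$$H=\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma}+UV,\qquad V=\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right).$$

At fixed electron number this is the usual Hubbard Hamiltonian up to a constant. The matrix $K$ is real symmetric, with eigenvalues $e_1\le\dots\le e_N$. We assume $\Delta=e_{M+1}-e_M>0$ and shift $K$ so that $e_M=-\Delta/2$. Put

$$W=e_N-e_1,\qquad \Lambda=5+\ln\frac W\Delta,\qquad \tau=\frac{2}{\Delta\Lambda},\qquad \alpha=9\Lambda .$$

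The trial state $\phi$ is the Hückel determinant, with one-electron energy $E_\phi$. For $\beta$ a multiple of $\tau$, the projected expectation value is

$$\langle O\rangle_\beta=\frac{\langle\phi|e^{-\beta H}Oe^{-\beta H}|\phi\rangle}{\langle\phi|e^{-2\beta H}|\phi\rangle}.$$

Let $P_+$ and $P_-$ project on the empty and occupied orbitals. The free propagator is

$$G(t)=e^{-tK}P_+\ \ (t>0),\qquad G(t)=-e^{-tK}P_-\ \ (t<0),\qquad G(0)=\tfrac12(P_+-P_-).$$

Its Fourier transform is $(i\omega+K)^{-1}$. Dyson's series and Wick's theorem give the standard interaction expansion [12]

$$e^{2\beta E_\phi}\langle\phi|e^{-2\beta H}|\phi\rangle=\sum_{k\ge0}\frac{(-U)^k}{k!}\sum_{x_1,\dots,x_k}\int_{[-\beta,\beta]^k}\left(\det\left[G_{x_ix_j}(t_i-t_j)\right]\right)^2d^kt .\tag{1}$$

Every operator that conserves both spin populations is a linear combination of antisymmetrized monomials in $c$ and $c^\dagger$. Inserting such a monomial in (1) borders the determinant of each spin with one row for every $c$ and one column for every $c^\dagger$ of that spin.

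For $U>0$ the terms of (1) alternate in sign. The matrices in (1) also have unbounded norms, because many times can crowd together on one site. The next section removes both difficulties.

## 3 A Positive Symmetrized PQMC Method

### 3.1 Ising fields on time differences

Divide $[-\beta,\beta)$ into intervals of length $\tau$. A *cell* $b$ is a site together with one interval $[t_b,t_b+\tau)$. There are $n=2N\beta/\tau$ cells.

A *filling* $a$ of a cell consists of $m=m(a)\ge1$ times $t^{(1)}<\dots<t^{(m)}$ in the interval and $2m$ Ising variables $s_{i\sigma}=\pm1$, subject to

$$\prod_{i,\sigma}s_{i\sigma}=(-\operatorname{sgn}U)^m .$$

Signs with a fixed product are also used to decompose Gibbs states in [9]. We write $t_a=t_b$ when $a$ fills $b$. In a *configuration* $s$, each cell is either empty or has one filling. The total number of times in $s$ is denoted by $|s|$.

Each filling defines $m$ linear functionals on functions of time:

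$$f_1(v)=v(t^{(1)}),\qquad f_i(v)=v(t^{(i)})-v(t^{(i-1)})\quad(2\le i\le m).$$

For two configurations $r,r'$, let $\mathbf G_{rr'}$ have entries $(f_p\otimes f_q)\,G_{x_px_q}(t-t')$. Here $p$ runs over the functionals of $r$, $q$ runs over those of $r'$, and $x_p,x_q$ are their sites. We include spin by taking two identical diagonal blocks. With $S$ the diagonal matrix of Ising variables and $\lambda>0$, the weight is

$$w(s)=\det(1+\lambda S\mathbf G_{ss}).$$

Put $\xi=|U|\tau/\lambda^2$. The reference measure $\nu$ is a product over cells. In each cell it gives mass $\xi^m/m!$ to the fillings with $m$ times, uniformly in the times and the allowed signs. It gives mass $2-e^\xi$ to the empty state. It is a probability measure when $\xi<\ln2$.

Let $T$ be the diagonal matrix that assigns to each functional the time $t_b$ of its cell.

**Lemma 1.** *For all configurations $r,r'$ and all real $\kappa$ with $|\kappa|\le\Delta/4$,*

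$$\left\|e^{\kappa T}\mathbf G_{rr'}e^{-\kappa T}\right\|\le\alpha .$$

Bounds on determinants of time-ordered propagators are well known [13]. Here we need a bound on the operator norm. The exponential weight is the device of Combes and Thomas [14].

*Proof.* On each cell put $\chi(t)=e^{-\kappa(t-t_b-\tau/2)}$, so that $\chi^{\pm1}\le e^{|\kappa|\tau/2}$. The matrix to be bounded is obtained by applying $f_p\otimes f_q$ to $\chi(t)G^\kappa(t-t')\chi(t')^{-1}$, where $G^\kappa(t)=e^{\kappa t}G(t)$. This is the propagator of $K-\kappa$, whose eigenvalues have moduli in $[\Delta/4,W]$.

*Step 1: scalar kernels.* Let $u$ be a scalar function with total variation $\mathrm{TV}(u)$. Suppose $|u|\le\bar u$, with $\bar u$ even and nonincreasing in $|t|$. For any choice of the two exponents, define

$$\mathbf M(u)_{pq}=\delta_{x_px_q}(f_p\otimes f_q)\left[\chi(t)^{\pm1}u(t-t')\chi(t')^{\pm1}\right].$$

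We use three elementary bounds:

- Within one cell, $\sum_i|f_i(v)|\le|v(t_b)|+\mathrm{TV}_b(v)$.
- The product rule gives $\mathrm{TV}_b(\chi^{\pm1}v)\le e^{|\kappa|\tau/2}\left[\mathrm{TV}_b(v)+|\kappa|\int_b|v|\right]$.
- Over the cells of one site, $\sum_b\bar u(t-t_b)\le\bar u(0)+\|\bar u\|_1/\tau$.

Each functional involves at most two times. Hence every absolute row sum and column sum of $\mathbf M(u)$ is at most

$$\mathcal N(u)=2e^{|\kappa|\tau}\left[(\tau^{-1}+|\kappa|)\|\bar u\|_1+\bar u(0)+\mathrm{TV}(u)\right].$$

By the Schur test, $\|\mathbf M(u)\|\le\mathcal N(u)$.

*Step 2: reduction to scalar kernels.* Define

$$u_0(t)=\tfrac12\operatorname{sgn}(t)\,e^{-W|t|},\qquad u_1(t)=\tfrac12e^{-W|t|}+\int_{\Delta/4}^We^{-z|t|}\frac{dz}{2z}.$$

The jump of $G^\kappa$ at zero is the identity matrix, so $Q=G^\kappa-u_0\cdot1$ is continuous. For $e\in[\Delta/4,W]$,

$$\frac1{i\omega+e}-\hat u_0(\omega)=\frac{W}{\omega^2+W^2}+\int_e^W\frac{dz}{(i\omega+z)^2}.$$

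Replacing $e$ by $-e$ turns the left side into minus its complex conjugate. Therefore

$$\|\hat Q(\omega)\|\le\frac{W}{\omega^2+W^2}+\int_{\Delta/4}^W\frac{dz}{\omega^2+z^2}=\hat u_1(\omega).$$

This is integrable, so Fourier inversion for $Q$ holds at every point. For finite sums $\mu,\mu'$ of $\mathbb R^N$-valued point masses, Cauchy–Schwarz in $\omega$ gives

$$|\langle\mu,Q*\mu'\rangle|\le\langle\mu,u_1*\mu\rangle^{1/2}\langle\mu',u_1*\mu'\rangle^{1/2}.$$

Take $\mu$ and $\mu'$ to be linear combinations of the functionals $\chi f_p$ and $\chi^{-1}f_q$, each placed on its site. The right side then involves only quadratic forms of the type $\mathbf M(u_1)$. Thus $Q$ contributes at most $\mathcal N(u_1)$ to the norm, while $u_0$ contributes at most $\mathcal N(u_0)$.

*Step 3: constants.* For $u_0$ we have $\|\bar u\|_1=1/W\le1/\Delta$ and $\bar u(0)+\mathrm{TV}=5/2$. For $u_1$ we have $\|\bar u\|_1=4/\Delta$ and $\bar u(0)+\mathrm{TV}=\frac32[1+\ln(4W/\Delta)]$. Since $|\kappa|\tau\le1/10$,

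$$\mathcal N(u_0)+\mathcal N(u_1)\le2e^{1/10}\left[\tfrac52\Lambda+7.33+\tfrac32\ln\tfrac W\Delta\right]\le8e^{1/10}\Lambda<9\Lambda .\qquad\blacksquare$$

The Green function in the configuration $s$ is

$$\mathcal G^s_{rr'}=\mathbf G_{rr'}-\lambda\mathbf G_{rs}(1+\lambda S\mathbf G_{ss})^{-1}S\,\mathbf G_{sr'}.\tag{2}$$

When $t$ is a multiple of $\tau$, the subscript $t$ denotes the configuration with the single time $t$ on every site. The equal-time Green function is $g^s=\mathcal G^s_{00}$. The estimator $O(s)$ is the Wick polynomial of $O$, with $g^s$ in place of $G(0)$.

**Theorem 1 (positivity and exactness).** *Suppose $\lambda\alpha<1$ and $\xi<\ln2$. Then $w(s)>0$ for every configuration and every $\beta$. The probability measure $\pi\propto w\,\nu$ satisfies $\langle O\rangle_\beta=\mathbb E_\pi O(s)$, and time-displaced correlations are given in the same way by $\mathcal G^s$. Both conditions hold with $\lambda=0.99/\alpha$ whenever $|U|\le\Delta/(240\Lambda)$.*

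*Proof.* The real matrix $\lambda S\mathbf G_{ss}$ has norm less than one by Lemma 1. Hence $w>0$.

Expand $w$ in principal minors and average over the Ising variables. The product of any proper nonempty subset of the $2m$ signs of a cell has mean zero. Only minors made of complete cells survive.

In each cell, the passage from times to differences is unit triangular. A surviving minor therefore equals the squared determinant in (1). A cell that belongs to the minor contributes

$$(-\operatorname{sgn}U)^m\lambda^{2m}(\xi/\tau)^m\,d^mt=(-U)^m\,d^mt$$

over ordered times. Every other cell integrates to one. This reproduces (1). The sums converge absolutely, since the minors grow at most exponentially in $|s|$.

With operators inserted, apply the same argument to the bordered determinant

$$\det\begin{pmatrix}\mathbf G_{rr'}&\mathbf G_{rs}\\ \lambda S\mathbf G_{sr'}&1+\lambda S\mathbf G_{ss}\end{pmatrix}=w(s)\det\mathcal G^s_{rr'},$$

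where $r$ and $r'$ list the inserted annihilation and creation operators.

Finally, $\tau\alpha^2=162\Lambda/\Delta$, so the stated choice gives $\xi<0.69<\ln2$. ∎

### 3.2 Relaxation of the Markov chain

From here through Section 4.1 we assume

$$|U|\le U_0=\frac{\Delta}{12000\,\Lambda},\qquad\lambda=\frac1{3\alpha}.\tag{3}$$

Then $\xi\le1/8$. Write $B^s=\lambda\mathcal G^s$. Lemma 1 and the Neumann series in (2) give, for all $r,r',s$ and $|\kappa|\le\Delta/4$,

$$\left\|e^{\kappa T}B^s_{rr'}e^{-\kappa T}\right\|\le\frac13+\frac{1/9}{1-1/3}=\frac12 .\tag{4}$$

Let $a$ fill a cell that is empty in $s$. Taking Schur complements gives

$$\rho(a|s):=\frac{w(s+a)}{w(s)}=\det(1+S_aB^s_{aa})\le(9/4)^{m(a)},\tag{5}$$

$$B^{s+a}_{rr'}=B^s_{rr'}-B^s_{ra}(1+S_aB^s_{aa})^{-1}S_aB^s_{ar'}.\tag{6}$$

On the fillings of one cell, define $\bar q(da)=(9/4)^{m(a)}\nu(da)/(2-e^\xi)$. Its first moment is

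$$\theta=\int m\,d\bar q=\frac{(9\xi/4)\,e^{9\xi/4}}{2-e^\xi}\le0.43 .$$

In particular, its total mass is less than one. One step of the chain is as follows.

1. Choose a cell uniformly.
2. If it is filled, empty it.
3. If it was empty, propose a filling $a$ with probability $\bar q(da)$, and accept it with probability $(4/9)^{m(a)}\rho(a|s)$. Otherwise leave the cell empty.

An empty cell is thus filled with probability $q(da|s)=\rho(a|s)\nu(da)/(2-e^\xi)$. This satisfies detailed balance for $\pi$. A *sweep* is $n$ steps.

Let $\mathcal P$ be the transition operator. For a function $F$ of the configuration, put

$$D_aF(s)=F(s+a)-F(s),\qquad [F]_\zeta=\sup_{s,a}\frac{|D_aF(s)|}{m(a)\,e^{\zeta t_a}}.$$

The next lemma is an argument of the Dobrushin, or path coupling, type [15]. It needs no spatial decay because the influence of one cell on another contains two propagators.

**Lemma 2.** *For $|\zeta|\le\Delta/2$, we have $[\mathcal PF]_\zeta\le\left(1-\frac1{4n}\right)[F]_\zeta$.*

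*Proof.* Fix $s$ and $a$, write $m=m(a)$ and $B=B^s$, and normalize $[F]_\zeta=1$. We use $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

Let $a'$ fill another empty cell, with $m'=m(a')$. If $X,Y$ have size $2m'$ and norm at most $1/2$, differentiation along the segment between them gives

$$|\det(1+X)-\det(1+Y)|\le(3/2)^{2m'-1}\|X-Y\|_1 .$$

Together with (4)–(6), this yields

$$|\rho(a'|s+a)-\rho(a'|s)|\le\tfrac43(9/4)^{m'}\|B_{a'a}\|_2\|B_{aa'}\|_2 .\tag{7}$$

Choose one filling $a'$ in each cell $b'$, and call the resulting configuration $r$. The matrices $B_{ra}$ and $B_{ar}$ have rank at most $2m$. Cauchy–Schwarz and (4), with $\kappa=\pm\zeta/2$, give

$$\sum_{b'}e^{\zeta(t_{b'}-t_a)}\|B_{a'a}\|_2\|B_{aa'}\|_2\le\frac m2 .\tag{8}$$

The fillings can be chosen independently in each cell. Thus (8) remains true with a supremum over $a'$ inside the sum.

The quantity $D_a\mathcal PF(s)$ is an average over the cell that is updated. There are three cases.

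- The cell of $a$ contributes $-\int D_{a'}F(s)\,q(da'|s)$, of modulus at most $\theta e^{\zeta t_a}$.
- A filled cell contributes $D_aF$ at the configuration with that cell emptied, of modulus at most $me^{\zeta t_a}$.
- Any other empty cell, with $q=q(\cdot|s)$ and $q'=q(\cdot|s+a)$, contributes
$$\left(1-\int dq\right)D_aF(s)+\int D_aF(s+a')\,dq+\int D_{a'}F(s+a)\,d(q'-q).$$

In the third case the first two terms together have modulus at most $me^{\zeta t_a}$. By (7) and (8), the last terms, summed over cells, have modulus at most $\frac23\theta me^{\zeta t_a}$. Therefore

$$|D_a\mathcal PF(s)|\le\frac{n-1+5\theta/3}{n}\,me^{\zeta t_a}.$$

Since $5\theta/3<3/4$, the lemma follows. ∎

**Theorem 2 (rapid mixing).** *Under (3), the chain has spectral gap at least $1/(4n)$. After $j$ steps from the empty configuration, its total variation distance from $\pi$ is at most $ne^{-j/4n}$.*

*Proof.* By detailed balance, the distribution under $\pi$ of the filling of any cell is dominated by $\bar q$. Hence $\mathbb E_\pi|s|\le\theta n$ and $\mathbb E_\pi|s|^2<\infty$. For bounded $F$, Lemma 2 gives

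$$|\mathcal P^jF(s)-\mathcal P^jF(\varnothing)|\le\left(1-\tfrac1{4n}\right)^j[F]_0\,|s| .$$

Taking $F$ to be an indicator and averaging over $\pi$ proves the second claim. The same bound shows that $\operatorname{Var}_\pi\mathcal P^jF\le C_F(1-\frac1{4n})^{2j}$. Since $\mathcal P$ is self-adjoint and bounded functions are dense in $L^2(\pi)$, the spectral theorem gives the first claim. ∎

The Dirichlet form of the chain is

$$\mathcal E(F,F')=\mathbb E_\pi[F(1-\mathcal P)F']=\frac1n\,\mathbb E_\pi\sum_{b\ \mathrm{empty}}\int D_aF\,D_aF'\,q(da|s).$$

Theorem 2 and a telescoping sum give

$$\operatorname{Var}_\pi F\le4n\,\mathcal E(F,F),\qquad\operatorname{Cov}_\pi(F,F')=\sum_{j\ge0}\mathcal E(F,\mathcal P^jF').\tag{9}$$

### 3.3 The gain from symmetrization

A *$p$-body monomial* is a product of $p$ creation and $p$ annihilation operators that conserves both spin populations. Bond orders, charge correlations and spin correlations are sums of such monomials with $p\le2$. Below, $C_p$ denotes constants that depend only on $p$.

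By (4), $\|g^s\|\le3\alpha/2$, and both $\|B_{0a}\|$ and $\|B_{a0}\|$ are at most $\frac12e^{-\Delta|t_a|/4}$. The estimator $O(s)$ has degree at most $p$ in the entries of $g^s$. Equation (6) therefore gives

$$|O(s)|\le C_p\Lambda^p,\qquad|D_aO(s)|\le C_p\Lambda^pe^{-\Delta|t_a|/2}.\tag{10}$$

Consider a group of $h$ site permutations $R$ that commute with $K$. Following [3], define

$$O^{\rm sym}(s)=\frac1h\sum_R(RO)(s),$$

where $RO$ is $O$ with its sites relabelled. This estimator has the same mean as $O(s)$.

**Theorem 3 (variance).** *Assume (3), and suppose that every orbit of sites has at least $d$ elements. For every $p$-body monomial and every $\beta$,*

$$\operatorname{Var}_\pi O^{\rm sym}\le C_p\Lambda^{2p}\frac{N}{d^2}.$$

*If all sites are equivalent, the variance is at most $C_p\Lambda^{2p}/N$.*

*Proof.* Change the factors of the Wick polynomial one at a time. This writes $D_aO^{\rm sym}$ as a sum of at most $C_p$ terms of the form

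$$\frac1h\sum_Rc_R\,(D_ag_\sigma)_{Rx,Ry}=\operatorname{Tr}(Y\,D_ag_\sigma),\qquad Y=\frac1h\sum_Rc_R|Ry\rangle\langle Rx|,$$

with $|c_R|\le C_p\Lambda^{p-1}$. At most a fraction $1/d$ of the group sends one given site to another. The Schur test thus gives $\|Y\|\le C_p\Lambda^{p-1}/d$. By (6),

$$|D_aO^{\rm sym}|\le C_p\Lambda^pd^{-1}\|B_{0a}\|_2\|B_{a0}\|_2 .$$

Equation (4) gives $\|B_{a0}\|_2^2\le m(a)/2$. The argument used for (8) gives $\sum_b\sup_a\|B_{0a}\|_2^2\le N/2$, since $B_{0r}$ has rank at most $2N$. Insert these bounds, with $q\le\bar q$, in the first part of (9). ∎

## 4 Results on the Ground States of Closed-Shell Molecules and C₆₀

### 4.1 Closed-shell molecules

**Theorem 4 (ground state).** *Let $K$ be any real symmetric matrix with $\Delta>0$, and let $|U|\le U_0$.*

*(a) The $2M$-electron ground state $\psi_0$ is nondegenerate. It is a singlet, and it is invariant under every site permutation that commutes with $K$. The gap above it is at least $\Delta/2$.*

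*(b) For every $p$-body monomial,*

$$|\langle O\rangle_\beta-\langle\psi_0|O|\psi_0\rangle|\le C_p\Lambda^{p+1}Ne^{-\Delta\beta/2}.$$

*(c) For fixed $p$, the method estimates $\langle\psi_0|O|\psi_0\rangle$ within $\delta$, with probability at least $3/4$. The expected number of real arithmetic operations is polynomial in $N$, $\Lambda$ and $1/\delta$.*

*Proof.* (a) As $\beta\to\infty$, the normalized vector $e^{-\beta H}\phi$ converges to an eigenvector $\psi_0$, with some energy $E_0$. We do not assume that it is the ground state. It inherits spin zero and permutation invariance from $\phi$.

Let $A$ be any operator that conserves both spin populations, and let $t>0$ be a multiple of $\tau$. In this part, constants may depend on $A$ and $K$, but not on $t$ or $\beta$.

The estimator of $\langle A^\dagger(t)A(0)\rangle_\beta$ is the product $A^\dagger_t(s)A_0(s)$ of the equal-time estimators, plus terms that connect the two times. Each connecting term contains an entry of $\mathcal G^s_{t0}$ and an entry of $\mathcal G^s_{0t}$. By (4), these terms are $O(e^{-\Delta t/2})$.

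Fix $0<\zeta<\Delta/2$. The bound (10), applied at time $t$, gives $[A^\dagger_t]_\zeta\le Ce^{-\zeta t}$. Lemma 2, (9) and (10) then give

$$|\operatorname{Cov}_\pi(A_0,A^\dagger_t)|\le4\theta C^2e^{-\zeta t}\sum_be^{\zeta t_b-\Delta|t_b|/2}\le C'e^{-\zeta t}.$$

Let $\beta\to\infty$. With $v=A\psi_0-\langle\psi_0|A|\psi_0\rangle\psi_0$, we obtain

$$\langle v|e^{-t(H-E_0)}|v\rangle\le C''e^{-\zeta t}.$$

Letting $t\to\infty$ shows that $v$ has no component with energy below $E_0+\zeta$. Every vector orthogonal to $\psi_0$ with $S^z=0$ arises in this way, by taking $A=|v\rangle\langle\psi_0|$. Every spin multiplet has a member with $S^z=0$. Letting $\zeta\uparrow\Delta/2$ proves (a).

(b) Take $\beta'>\beta$, with corresponding $\pi'$, $\mathcal P'$ and $n'$. Regard $\pi$ as a measure on the larger system in which the outer cells are empty. It is invariant under updates of the inner cells. Hence

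$$\mathbb E_{\pi'}O-\mathbb E_\pi O=\sum_{j\ge0}\mathbb E_\pi(\mathcal P'-1)\mathcal P'^jO=\sum_{j\ge0}\frac1{n'}\sum_{b\ \mathrm{outer}}\mathbb E_\pi\int D_a\mathcal P'^jO\;q(da|s).$$

Apply (10) and Lemma 2 with $\zeta=\pm\Delta/2$. The modulus of the right side is at most

$$4\theta C_p\Lambda^p\sum_{b\ \mathrm{outer}}e^{-\Delta|t_b|/2}.$$

Since $\Delta\tau/2=1/\Lambda$, this sum is $O(N\Lambda e^{-\Delta\beta/2})$. Let $\beta'\to\infty$.

(c) By (b), it suffices to use $n=O(N\Lambda\ln(N\Lambda/\delta))$ cells. By Theorem 2 and (10), a run of $O(n\ln(n\Lambda/\delta))$ steps makes the remaining bias a small fraction of $\delta$. By Chebyshev's inequality, $O(\Lambda^{2p}/\delta^2)$ independent runs suffice.

After $K$ has been diagonalized, a step costs $O((|s|+N)^3)$ operations, where $|s|$ includes the proposed filling. A filled cell always contains its most recent proposal, which was drawn from $\bar q$. Hence $\mathbb E|s|^3=O(n^3)$ at every step. ∎

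No range of this kind can extend to $U=\Delta$. Take two electrons and $K=\operatorname{diag}(-\Delta/2,\Delta/2)$. The closed-shell state has energy $-\Delta+U/2$, and the four singly occupied states have energy $-U/2$. These levels cross at $U=\Delta$. The range (3) is therefore optimal up to the constant and the logarithm.

### 4.2 C₆₀ and larger fullerenes

We first consider bond alternation. A leapfrog fullerene has a Kekulé structure and a family of alternating hexagons, such that each double bond lies on two of these hexagons and each single bond on one. For C₆₀ the double bonds are the hexagon–hexagon bonds. Give the double and single bonds transfer integrals $\gamma_2>\gamma_1>0$.

The closed-shell argument of [16] then bounds the gap. Take a combination of the bonding orbitals of the double bonds, with site amplitudes $y_1,y_2,y_3$ on the three double bonds of a hexagon. That hexagon contributes

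$$(\gamma_2-\gamma_1)(y_1^2+y_2^2+y_3^2)+\gamma_1(y_1+y_2+y_3)^2$$

to the quadratic form of the weighted adjacency matrix. Antibonding orbitals, oriented around the hexagon, give the negative of this expression. Summing $y_1^2+y_2^2+y_3^2$ over the hexagons gives the squared norm of the vector. Both subspaces have dimension $N/2$, so the min–max principle gives $\Delta\ge2(\gamma_2-\gamma_1)$.

For the values $\gamma_2=1.2$ and $\gamma_1=0.9$ used in [3], we have $\Delta\ge0.6$ and $W\le6$. Theorems 1–4 therefore hold on one fixed interval of $U$ for this entire infinite family of frustrated molecules.

Uniform C₆₀, with unit transfer integral, has $\Delta\approx0.757$ and $W\approx5.618$. Theorem 1 then reaches $|U|\approx4.5\times10^{-4}$, and $U_0\approx9\times10^{-6}$. These constants hold for every matrix with the same $\Delta$ and $W$, and we have not optimized them. For this one molecule, a direct argument identifies the ground state over a much wider range.

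**Theorem 5.** *For neutral, uniform C₆₀ with unit transfer integral and $|U|\le3/8$, the ground state is nondegenerate and has symmetry ${}^1A_g$.*

*Proof.* Let $N_{\rm ex}$ count the electrons in the empty Hückel orbitals plus the holes in the occupied ones. For $0<\eta<\Delta/2$, put $K'=K-\eta(P_+-P_-)$. Then

$$H-E_\phi=\eta N_{\rm ex}+H',\qquad H'=\sum_\sigma c_\sigma^\dagger K'c_\sigma-2\operatorname{Tr}(K'P_-)+UV .$$

We first derive a bound of the Langer–Mattis form [17] for $H'$. Put $J_{x\sigma}=(2n_{x,-\sigma}-1)c_{x\sigma}$. At half filling,

$$V=\frac18\sum_{x,\sigma}\left(c^\dagger_{x\sigma}J_{x\sigma}+J^\dagger_{x\sigma}c_{x\sigma}\right).$$

For fixed spin,

$$\{c_x,c_y^\dagger\}=\{J_x,J_y^\dagger\}=\delta_{xy},\qquad\{c_x,J_y^\dagger\}=\delta_{xy}(2n_{x,-\sigma}-1).$$

Take the uniform mixture of the 60-electron ground states of $H'$. By icosahedral and spin symmetry it has $\langle n_{x\sigma}\rangle=1/2$, so the last anticommutator has mean zero. The $120\times120$ one-body density matrix of the operators $(c,J)$ therefore lies between $0$ and $1$. Each spin contributes at least the sum of the negative eigenvalues of

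$$\begin{pmatrix}K'&U/8\\U/8&0\end{pmatrix}.$$

With $\epsilon_k=|e_k|-\eta$, this gives

$$H'\ge-\sum_{k=1}^{60}\left(\sqrt{\epsilon_k^2+U^2/16}-\epsilon_k\right).\tag{11}$$

The adjacency matrix of C₆₀ has characteristic polynomial [18]

$$(z-3)(z-1)^9(z+2)^4(z^2-z-3)^5(z^2+z-1)^5(z^2+z-4)^4(z^2+3z+1)^3(z^4-3z^3-2z^2+7z+1)^3 .$$

The frontier roots are $0.6180$ and $-0.1386$ to four decimals. Measuring all roots from their midpoint gives the following bounds.

| Number of orbitals | 8 | 3 | 9 | 4 | 16 | 20 |
|---|---|---|---|---|---|---|
| Lower bound on $\lvert e_k\rvert$ | 0.378 | 0.62 | 0.76 | 1.32 | 1.54 | 2.06 |

Take $\eta=0.27$ and $|U|\le3/8$. The first eight terms of the sum in (11) add up to less than $0.281$. Each remaining term is at most $U^2/(32\epsilon_k)$, so together they are at most

$$\frac9{2048}\left(\frac3{0.35}+\frac9{0.49}+\frac4{1.05}+\frac{16}{1.27}+\frac{20}{1.79}\right)<0.240 .$$

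On the 60-electron states orthogonal to $\phi$ we have $N_{\rm ex}\ge2$. Every such state thus has mean energy at least $E_\phi+0.54-0.521>E_\phi$.

The state $\phi$ has density $1/2$ for each spin on every site, so $\langle\phi|H|\phi\rangle=E_\phi$. Hence no ground state is orthogonal to $\phi$. The ground state is therefore unique, and it has the spin and point-group symmetry of $\phi$. ∎

## 5 Summary

Coupling the Ising fields to time differences gives an exact PQMC representation whose propagator is uniformly bounded. For every closed-shell Hubbard model with $|U|\le\Delta/(12000\Lambda)$, the weights are positive and the relaxation time is at most four sweeps. The ground state is a totally symmetric singlet with gap at least $\Delta/2$, and its correlation functions can be computed in polynomial time. When all sites are equivalent, the symmetrization introduced in [3] gives a variance of order $1/N$ at most. None of these results requires a bipartite structure or spatial decay.

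For C₆₀ the ground state is a nondegenerate ${}^1A_g$ state up to $|U|=3/8$. Extending these guarantees to the intermediate couplings of real fullerenes remains open.
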